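\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdv}{\boldsymbol{v}}
\newcommand{\bdc}{\boldsymbol{c}}
\floatname{algorithm}{Mechanism}

\title{Fair and Efficient Mechanisms with a Finite Incentive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to $n$ agents who may misreport their valuations.
With additive valuations, one can always achieve \emph{envy-freeness up to one good (EF1)} together with \emph{Pareto optimality (PO)}.
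However, the standard rules that do so let an agent multiply his utility by an arbitrarily large factor through misreporting, that is, their \emph{incentive ratio} is infinite.
To our knowledge, no EF1 and PO mechanism with a finite incentive ratio was known, even for two agents.

We show that such a mechanism exists for every $n$.
It is deterministic, and its incentive ratio is at most $n2^{n-1}$ regardless of the number of goods.
Exponential growth in $n$ is unavoidable for \emph{serial} mechanisms, a class that contains ours as well as Round-Robin and serial dictatorship.
For \emph{subadditive} valuations, the same mechanism is $\frac14$-EF1 and PO and still has a finite incentive ratio.
Finally, we prove that no finite incentive ratio is attainable if PO is strengthened to \emph{fractional} PO, or if the goods are replaced by \emph{chores}.
\end{abstract}

\section{Introduction}

A rule for dividing indivisible goods is usually judged by its fairness and its efficiency.
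The standard fairness criterion is \emph{envy-freeness up to one good (EF1)} \cite{LMMS04,Bud11}, which requires that any envy toward a bundle disappear once some good is deleted from it.
The standard efficiency criterion is \emph{Pareto optimality (PO)}, which requires that no agent can be made better off without hurting another.
For additive valuations the two are compatible: \cite{CKM+19} proves that every allocation of \emph{Maximum Nash Welfare (MNW)} satisfies both, and \cite{BKV18} uses Fisher markets to obtain EF1 even with \emph{fractional Pareto optimality (fPO)}.

These guarantees refer to the reported valuations, and agents may have good reasons to lie.
No deterministic truthful mechanism that allocates all goods is EF1, even for two agents and with no efficiency requirement \cite{ABCM17}.
One therefore asks how much a lie can earn.
The \emph{incentive ratio} of a mechanism is the largest factor by which an agent can raise his utility by misreporting.
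When goods are divisible, MNW is envy-free and PO and has incentive ratio $2$ \cite{CDT+22,BTWY25}.
When goods are indivisible and efficiency is ignored, Round-Robin is EF1 and has incentive ratio $2$ \cite{XL20,TY23}.

Neither result carries over to fair and efficient allocation of indivisible goods.
Round-Robin is not PO, and MNW has an infinite incentive ratio, as observed in an early version of \cite{TY23}.
For example, let two agents value two goods at $(L,1)$ and $(2L,1)$ for a large $L$.
MNW gives the first agent utility $1$, and he obtains utility $L$ by reporting $(3L,1)$.
Changing the welfare function does not help, because Nash welfare is essentially the only one whose maximizers are always EF1 and PO \cite{YS23}.

In this paper, we answer the resulting question: \emph{can a mechanism for indivisible goods be EF1 and PO and have a finite incentive ratio?}

\subsection{Our Contributions}

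The answer is yes, for every number of agents.
Table~\ref{tab:results} lists our results, all of which concern deterministic mechanisms without payments.
\begin{itemize}
    \item For additive valuations, we give an EF1 and PO mechanism with incentive ratio at most $n2^{n-1}$ (Theorem~\ref{thm:main}).
    The bound depends neither on the number of goods nor on the range of the values.

    \item Our mechanism is \emph{serial}: whether an agent can obtain a given good depends only on the reports of the agents before him.
    We show that every serial EF1 and PO mechanism has incentive ratio at least $\frac12(\frac32)^{n-2}$ (Theorem~\ref{thm:serial}).
    Thus, within this class, PO alone is achievable with ratio $1$ and EF1 alone with ratio $2$, whereas the optimal ratio for the two together is $2^{\Theta(n)}$.

    \item For subadditive valuations, where EF1 and PO allocations need not exist, the same mechanism is $\frac14$-EF1 and PO and has incentive ratio at most $(4n-3)2^{n-1}$ (Theorem~\ref{thm:subadditive}).

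    \item Every approximately EF1 mechanism that is fPO has an infinite incentive ratio (Theorem~\ref{thm:fpo}).
    Hence no rule that always outputs an integral market equilibrium can replace our mechanism.

    \item For additive chores, every PO mechanism that satisfies even a very weak fairness requirement has an infinite incentive ratio, for every $n \ge 2$ (Theorem~\ref{thm:chores}).
\end{itemize}
We do not determine the optimal dependence on $n$ for mechanisms that are not serial.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Setting & Fairness & Efficiency & Incentive Ratio \\ \midrule
Additive goods & EF1 & PO & $\le n2^{n-1}$ \\
Additive goods, serial mechanisms & EF1 & PO & $[\frac12(\frac32)^{n-2},\ n2^{n-1}]$ \\
Subadditive goods & $\frac14$-EF1 & PO & $\le (4n-3)2^{n-1}$ \\
Additive goods & $\alpha$-EF1 & fPO & $\infty$ \\
Additive chores & $\alpha$-EF$k$ or $\rho$-MMS & PO & $\infty$ \\ \bottomrule
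\end{tabular}
\caption{Bounds on the best incentive ratio for $n \ge 2$ agents. The parameters $\alpha \in (0,1]$, $k \ge 1$ and $\rho < n$ are arbitrary constants.}
\label{tab:results}
\end{table}

The flaw of MNW is that it awards a contested good to whoever claims to need it most.
We settle such contests by a fixed priority order instead.
Each agent in turn is promised one good from a \emph{shortlist} of his favorite available goods, and Nash welfare is maximized subject to these promises.
Constraints of this kind would normally destroy both EF1 and PO.
We avoid this by ending each shortlist at the first good that is worth more than all the available goods after it combined.
This one choice ensures that no Pareto improvement breaks a promise, that no promise stands in the way of removing envy, and that every agent gets a bounded fraction of all he could hope for.

\subsection{Related Work}
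\label{sec:related}

The work closest to ours is \cite{TY23}, which studies the incentive ratio of approximately EF1 mechanisms without an efficiency requirement.
It gives a lower bound of $1.5$ for two additive agents and analyzes Round-Robin for several classes of valuations.
The incentive ratio of MNW for divisible resources is determined in \cite{CDT+22,BTWY25}, and \cite{HTYZ25} extends the notion to coalitions.

Fairness, efficiency and incentives have been combined in other ways.
For binary valuations, suitable versions of MNW are truthful \cite{HPPS20,BEF21}.
For bi-valued instances, there are randomized mechanisms that are truthful in expectation, EF1 and PO, both for goods \cite{BT25} and for chores \cite{LTW+25}.
For general additive valuations, \cite{PV22} gives an EF1 and fPO mechanism that is \emph{not obviously manipulable}.
Theorem~\ref{thm:fpo} shows that this relaxation of truthfulness behaves differently from the incentive ratio.

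Beyond additive valuations, EF1 and PO are incompatible already for submodular agents \cite{MS26,CN26}, while MNW remains $\frac14$-EF1 for subadditive agents \cite{WLG21}.
For additive chores, EF1 and PO allocations always exist \cite{Mah25}.
The nearest impossibility results for chores concern exact truthfulness: \cite{SC24} rules out truthfulness with PO and equitability up to one chore, and \cite{HPPS20} rules out truthfulness with PO and EF1 for binary goods that must all be allocated, a setting that corresponds to chores when there are two agents \cite{LTW+25}.

Our proofs borrow two techniques.
Promising each agent some good from a set, and letting later agents use whatever flexibility remains, is the idea behind serial dictatorship with indifferences \cite{Sve94}.
The first step in the proof of Lemma~\ref{lem:ef1} is the exchange argument of \cite{CKM+19}.

\section{Preliminaries}

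There is a set $N=[n]$ of $n\ge2$ agents and a set $G$ of $m$ goods.
An \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $G$ into $n$ possibly empty bundles.
Each agent $i$ has a monotone valuation $v_i:2^G\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$.
We abbreviate $v_i(\{g\})$ to $v_i(g)$ and $S\setminus\{g\}$ to $S-g$.
The valuation $v_i$ is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$, and \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S$ and $T$.

\begin{definition}[$\alpha$-EF1]
For $\alpha\in(0,1]$, an allocation $A$ is \emph{$\alpha$-EF1} if, for all agents $i\ne j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\, v_i(A_j-g)$.
We write EF1 for $1$-EF1.
\end{definition}

\begin{definition}[Pareto Optimality]
An allocation $B$ \emph{dominates} $A$ if $v_i(B_i)\ge v_i(A_i)$ for all $i$, with at least one strict inequality.
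An allocation is \emph{PO} if no allocation dominates it.
\end{definition}

A \emph{mechanism} $\calM$ maps each reported profile $\bdv=(v_1,\ldots,v_n)$ to an allocation, in which agent $i$ receives $\calM_i(\bdv)$.
It is $\alpha$-EF1 or PO if its output always has that property for the reported profile.
We write $\bdv_{-i}$ for the reports of the agents other than $i$.

\begin{definition}[Incentive Ratio]
For a fixed $n$, the \emph{incentive ratio} of $\calM$ is the least $\beta\ge1$ such that
\[
    v_i(\calM_i(v_i',\bdv_{-i}))\le\beta\cdot v_i(\calM_i(\bdv))
\]
for every set of goods, every profile $\bdv$, every agent $i$ and every report $v_i'$.
It is infinite if there is no such $\beta$.
\end{definition}

\subsection{Obtainable Goods and Serial Mechanisms}

A good $g$ is \emph{obtainable} for agent $i$ at $\bdv_{-i}$ if $g\in\calM_i(v_i',\bdv_{-i})$ for some report $v_i'$.

\begin{definition}[Serial Mechanism]
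A mechanism is \emph{serial} if, for every $i$, the set of goods obtainable for agent $i$ depends only on the reports of agents $1,\ldots,i-1$.
\end{definition}

Round-Robin is serial, as the goods obtainable for agent $i$ are exactly those left after the first $i-1$ picks.
So is the truthful and PO serial dictatorship in which each agent in turn takes all remaining goods that he values positively, and the last agent takes the rest.

Let $e_g$ be the additive valuation that assigns value $1$ to $g$ and value $0$ to every other good.
The next observation is the basic step in the ``control'' arguments of \cite{ABCM17,TY23}.

\begin{lemma}\label{lem:obtain}
If $\calM$ has a finite incentive ratio and $g$ is obtainable for agent $i$ at $\bdv_{-i}$, then $g\in\calM_i(e_g,\bdv_{-i})$.
\end{lemma}

\begin{proof}
Otherwise, an agent with true valuation $e_g$ gets utility $0$ by being truthful and utility $1$ by some other report.
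\end{proof}

\section{Additive Valuations}

In this section, we first construct an EF1 and PO mechanism with a finite incentive ratio.
We then show that the ratio of any serial mechanism with these properties is exponential in $n$.

\subsection{Upper Bound}
\label{sec:upper}

Mechanism~\ref{alg:main} visits the agents in order and maintains a set $P$ of \emph{active} agents, each with a shortlist $T_j\subseteq G$.
A \emph{transversal} of a family of sets is a choice of one element from each set such that the chosen elements are distinct.
The empty family has the empty transversal.
The set $G_i$ of goods \emph{available} to agent $i$ consists of the goods left unused by some transversal of the earlier shortlists.
In particular, $G_1=G$.

\begin{algorithm}[ht]
\caption{Nash Welfare with Shortlists}
\label{alg:main}
\begin{algorithmic}[1]
    \State $P\gets\emptyset$
    \For{$i=1,\ldots,n$}
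        \State $G_i\gets\{g\in G \mid (T_j-g)_{j\in P}\text{ has a transversal}\}$
        \If{$v_i(G_i)>0$}
            \State list $G_i$ as $h_1,\ldots,h_r$ with $v_i(h_1)\ge\cdots\ge v_i(h_r)$ \label{line:list}
            \State $s\gets$ the least index with $v_i(h_s)>v_i(\{h_{s+1},\ldots,h_r\})$ \label{line:cut}
            \State $T_i\gets\{h_1,\ldots,h_s\}$; $P\gets P\cup\{i\}$
        \EndIf
    \EndFor
    \State \Return an allocation $A$ maximizing $\prod_{j\in P}v_j(A_j)$ subject to $A_j\cap T_j\ne\emptyset$ for all $j\in P$
\end{algorithmic}
\end{algorithm}

Ties in Line~\ref{line:list} are broken by a fixed order of the goods, and ties in the last line by any fixed rule.
We call an allocation \emph{admissible} if it satisfies the constraints in the last line.

\begin{theorem}\label{thm:main}
For additive valuations, Mechanism~\ref{alg:main} is serial, EF1 and PO, and its incentive ratio is at most $n2^{n-1}$.
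\end{theorem}

We prove the theorem through five lemmas.
Only Lemma~\ref{lem:ef1} uses additivity.
Everything else is proved for subadditive valuations, so that it can be reused in Section~\ref{sec:subadditive}.

We first check that the mechanism is well defined.
If $v_i(G_i)>0$, then by subadditivity some good in $G_i$ has positive value, and the last such good in the list satisfies the inequality in Line~\ref{line:cut}.
Hence $s$ exists.
Since $h_1\in G_i$, some transversal of the earlier shortlists avoids $h_1$, and adding $h_1$ gives a transversal that also covers $T_i$.
By induction, the final family of shortlists has a transversal, so an admissible allocation exists.

By the choice of $s$, every active agent $i$ satisfies
\begin{equation}\label{eq:gap}
    v_i(g)>v_i(G_i\setminus T_i)\qquad\text{for all } g\in T_i.
\end{equation}
In particular, active agents have positive utility in every admissible allocation.

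The first lemma says that the promises made to earlier agents confine agent $i$ to $G_i$.

\begin{lemma}\label{lem:confine}
Let $i\in N$, and let $B$ be an allocation with $B_j\cap T_j\ne\emptyset$ for every active $j<i$.
Then $B_i\subseteq G_i$, and each bundle of $B$ contains at most one good outside $G_i$.
\end{lemma}

\begin{proof}
Choose $t_j\in B_j\cap T_j$ for every active $j<i$.
These goods form a transversal of the shortlists that precede agent $i$, so every other good belongs to $G_i$.
Each bundle contains at most one of the chosen goods, and $B_i$ contains none.
\end{proof}

It follows that inactive agents have utility $0$ in every admissible allocation.
From now on, $A$ denotes the output of the mechanism and $u_i=v_i(A_i)$.
Although $A$ is optimal only among admissible allocations, no allocation at all dominates it.

\begin{lemma}\label{lem:po}
$A$ is PO.
\end{lemma}

\begin{proof}
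Suppose that $B$ dominates $A$.
We show by induction on $i$ that $B_i\cap T_i\ne\emptyset$ for every active $i$.
If this holds for all active agents before $i$, then $B_i\subseteq G_i$ by Lemma~\ref{lem:confine}.
Since $A_i$ meets $T_i$, inequality \eqref{eq:gap} gives
\[
    v_i(B_i)\ge v_i(A_i)>v_i(G_i\setminus T_i).
\]
Hence $B_i$ is not contained in $G_i\setminus T_i$, and so it meets $T_i$.

Thus $B$ is admissible.
Inactive agents have utility $0$ in both $A$ and $B$, so an agent who strictly prefers $B$ is active.
All active agents have positive utility in $A$, and therefore $\prod_{j\in P}v_j(B_j)>\prod_{j\in P}v_j(A_j)$.
This contradicts the choice of $A$.
\end{proof}

We turn to fairness.
The key point is that an agent who keeps the better part of his bundle automatically keeps a good from his shortlist.

\begin{lemma}\label{lem:split}
Let $i\ne j$ be agents with $A_j\ne\emptyset$.
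\begin{enumerate}
    \item If $i$ or $j$ is inactive, then $v_i(A_j-g)\le u_i$ for some $g\in A_j$.
    \item If both are active, and $A_j$ is partitioned into $X$ and $Y$ with $v_j(X)\ge v_j(Y)$, then $v_i(A_i\cup Y)\le2u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is inactive, then $v_i(G_i)=0$.
By Lemma~\ref{lem:confine}, there is $g\in A_j$ with $A_j-g\subseteq G_i$, and so $v_i(A_j-g)=0$.
If $i$ is active and $j$ is inactive, then moving all of $A_j$ to agent $i$ preserves admissibility and changes only the factor of agent $i$ in the objective.
The optimality of $A$ gives $v_i(A_j)\le v_i(A_i\cup A_j)\le u_i$.
This proves the first part.

For the second part, we claim that $X$ meets $T_j$.
If not, then $X\subseteq G_j\setminus T_j$ by Lemma~\ref{lem:confine}, while $Y$ contains a good of $T_j$.
Then \eqref{eq:gap} gives $v_j(Y)>v_j(X)$, contrary to our assumption.
Hence moving $Y$ to agent $i$ preserves admissibility, and the optimality of $A$ implies
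\[
    v_i(A_i\cup Y)\cdot v_j(X)\le u_iu_j.
\]
By subadditivity, $v_j(X)\ge u_j/2>0$, and the statement follows.
\end{proof}

\begin{lemma}\label{lem:ef1}
If the valuations are additive, then $A$ is EF1.
\end{lemma}

\begin{proof}
Suppose for contradiction that $i\ne j$, $A_j\ne\emptyset$, and
\begin{equation}\label{eq:envy}
    v_i(A_j-g)>u_i\qquad\text{for all } g\in A_j.
\end{equation}
Both agents are active by the first part of Lemma~\ref{lem:split}.
Among the goods of $A_j$ that agent $i$ values positively, let $g$ minimize $v_j(g)/v_i(g)$, and put $a=v_i(g)$ and $b=v_j(g)$.
The choice of $g$ gives $b/a\le u_j/v_i(A_j)$, and \eqref{eq:envy} gives $v_i(A_j)>u_i+a$.
Hence $b(u_i+a)<au_j$, and
\[
    (u_i+a)(u_j-b)=u_iu_j+au_j-b(u_i+a)>u_iu_j.
\]
So moving $g$ from agent $j$ to agent $i$ increases the objective.
As $A$ is optimal, the resulting allocation is not admissible, which means that $A_j\cap T_j=\{g\}$.

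Now $A_j-g\subseteq G_j\setminus T_j$ by Lemma~\ref{lem:confine}, so $v_j(g)>v_j(A_j-g)$ by \eqref{eq:gap}.
The second part of Lemma~\ref{lem:split}, with $X=\{g\}$ and $Y=A_j-g$, yields $u_i+v_i(A_j-g)\le2u_i$.
This contradicts \eqref{eq:envy}.
\end{proof}

It remains to compare $u_i$ with the value of all the goods available to agent $i$.
Here we use the fact that his shortlist ends as early as possible.

\begin{lemma}\label{lem:share}
If $A$ is $\alpha$-EF1, then every agent $i$ satisfies
\[
    v_i(G_i)\le\Bigl(1+\frac{n-1}{\alpha}\Bigr)2^{n-1}\,u_i.
\]
\end{lemma}

\begin{proof}
The claim is trivial if $i$ is inactive.
Let $i$ be active, let $h_1,\ldots,h_r$ and $s$ be as in his iteration of the mechanism, and put $W=(1+\frac{n-1}{\alpha})u_i$.
For every $j\ne i$ with $A_j\ne\emptyset$, choose $g_j\in A_j$ with $v_i(A_j-g_j)\le u_i/\alpha$.
Let $X$ consist of the chosen goods that lie in $G_i$, and let $k=|X|\le n-1$.
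The set $G_i\setminus X$ is covered by $A_i$ and the sets $A_j-g_j$, and $A_i$ contains a good of $T_i$.
Therefore
\begin{equation}\label{eq:base}
    v_i(G_i\setminus X)\le W\qquad\text{and}\qquad v_i(h_s)\le u_i\le W.
\end{equation}

Name the goods of $X$ as $x_1,\ldots,x_k$, going from the end of the list $h_1,\ldots,h_r$ to its beginning.
We show by induction on $t$ that $v_i(x_t)\le2^{t-1}W$.
Let $x_t=h_\ell$.
If $\ell\ge s$, then $v_i(x_t)\le v_i(h_s)\le W$.
If $\ell<s$, then
\[
    v_i(x_t)\le v_i(\{h_{\ell+1},\ldots,h_r\})
    \le v_i(G_i\setminus X)+\sum_{t'<t}v_i(x_{t'})
    \le W+(2^{t-1}-1)W
    =2^{t-1}W.
\]
The first inequality holds by the minimality of $s$.
The second holds by subadditivity, since the goods of $X$ listed after $x_t$ are $x_1,\ldots,x_{t-1}$.
The third uses \eqref{eq:base} and the induction hypothesis.
Summing up, $v_i(G_i)\le W+(2^k-1)W\le2^{n-1}W$.
\end{proof}

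\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism is PO and EF1 by Lemmas~\ref{lem:po} and~\ref{lem:ef1}.
The set $G_i$ is determined by the reports of agents $1,\ldots,i-1$.
By Lemma~\ref{lem:confine}, whatever agent $i$ reports, his bundle is a subset of this same set.
Hence, for every report $v_i'$,
\begin{equation}\label{eq:ratio}
    v_i(\calM_i(v_i',\bdv_{-i}))\le v_i(G_i).
\end{equation}
By Lemma~\ref{lem:share} with $\alpha=1$, the right-hand side is at most $n2^{n-1}v_i(\calM_i(\bdv))$.
Finally, if $g\in G_i$ and agent $i$ reports $e_g$, then $T_i=\{g\}$ and he receives $g$.
So the goods obtainable for him are exactly those in $G_i$, and the mechanism is serial.
\end{proof}

The same argument applies to the lowest-indexed member of any coalition, because the other members cannot affect his set $G_i$.
Thus no joint misreport raises the utility of every member by a factor above $n2^{n-1}$.
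In the terminology of \cite{HTYZ25}, the bound also holds for the group incentive ratio.

\subsection{Lower Bound}

We now show that a serial mechanism cannot avoid exponential growth in $n$.

\begin{theorem}\label{thm:serial}
Every serial EF1 and PO mechanism for additive valuations has incentive ratio at least $\frac12(\frac32)^{n-2}$, even when $m=n$.
\end{theorem}

The idea is that EF1 entitles a later agent to half of the less valuable goods of agent $1$, and PO then forces agent $1$ to trade his best remaining good for that half.
A later agent who wants only that good must therefore get it as well, while giving nothing in return.

\begin{proof}
Let $\calM$ be such a mechanism.
We may assume that its incentive ratio is finite.
Let $G=\{g_1,\ldots,g_n\}$ and $R_t=(3/2)^{n-1-t}$, and define
\[
    v_1(g_n)=1\qquad\text{and}\qquad v_1(g_t)=R_t/2\quad\text{for } t\in[n-1].
\]
Then $v_1(\{g_{t+1},\ldots,g_n\})=R_t$ for every $t\in[n-1]$.
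We prove the following claim by induction on $t\in[n-1]$.
\begin{quote}
If agents $1,\ldots,t+1$ report $v_1,e_{g_1},\ldots,e_{g_t}$, then agent $t+1$ receives $g_t$, whatever the remaining agents report.
\end{quote}

Let agents $1,\ldots,t$ report $v_1,e_{g_1},\ldots,e_{g_{t-1}}$, and let all agents after $t+1$ report the zero valuation.
Let agent $t+1$ report the additive valuation $w$ given by
\[
    w(g_\ell)=
    \begin{cases}
        0, & \ell<t,\\
        2R_t, & \ell=t,\\
        v_1(g_\ell), & \ell>t.
    \end{cases}
\]
Denote the output by $A$.
By the induction hypothesis, the goods $g_1,\ldots,g_{t-1}$ go to agents $2,\ldots,t$.
The other goods are valued positively by agents $1$ and $t+1$ and by nobody else, so PO gives $A_1\cup A_{t+1}=\{g_t,\ldots,g_n\}$.

Suppose that $g_t\in A_1$.
It is the most valuable good under $w$, so EF1 gives $w(A_{t+1})\ge w(A_1-g_t)$.
These two values add up to $R_t$, and $w$ agrees with $v_1$ on $A_{t+1}$.
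Hence
\[
    v_1(A_{t+1})=w(A_{t+1})\ge R_t/2=v_1(g_t).
\]
Exchanging $g_t$ for $A_{t+1}$ therefore does not hurt agent $1$, and it raises the utility of agent $t+1$ from at most $R_t$ to $2R_t$.
This contradicts PO, so $g_t\in A_{t+1}$.
Because $\calM$ is serial, $g_t$ stays obtainable for agent $t+1$ under arbitrary reports of the later agents.
Lemma~\ref{lem:obtain} now proves the claim.

At the profile $(v_1,e_{g_1},\ldots,e_{g_{n-1}})$, the claim leaves at most $g_n$ for agent $1$, so his utility is at most $1$.
On the other hand, PO gives him $g_1$ when he reports $v_1$ and all other agents report the zero valuation.
Because $\calM$ is serial, $g_1$ is obtainable for him at every profile of the others.
He can thus secure utility at least $v_1(g_1)=\frac12(\frac32)^{n-2}$ by misreporting.
\end{proof}

\section{Subadditive Valuations}
\label{sec:subadditive}

For subadditive valuations, exact EF1 cannot be combined with PO.
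We show that Mechanism~\ref{alg:main} matches the $\frac14$-EF1 guarantee that \cite{WLG21} proves for MNW, while keeping a finite incentive ratio.

\begin{theorem}\label{thm:subadditive}
For subadditive valuations, Mechanism~\ref{alg:main} is $\frac14$-EF1 and PO, and its incentive ratio is at most $(4n-3)2^{n-1}$.
\end{theorem}

\begin{proof}
The output $A$ is PO by Lemma~\ref{lem:po}.
Suppose that it is not $\frac14$-EF1.
Then there are agents $i\ne j$ with $A_j\ne\emptyset$ and $v_i(A_j-g)>4u_i$ for all $g\in A_j$.
Both are active by the first part of Lemma~\ref{lem:split}.
Let $S$ be an inclusion-minimal subset of $A_j$ with $v_i(S)>2u_i$, and pick $g\in S$.
By subadditivity and the minimality of $S$,
\[
    v_i(A_j\setminus S)\ge v_i(A_j-g)-v_i(S-g)>4u_i-2u_i=2u_i.
\]
So agent $i$ values both $S$ and $A_j\setminus S$ above $2u_i$.
Let $X$ be a part that agent $j$ weakly prefers among these two, and let $Y$ be the other part.
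Then $v_i(A_i\cup Y)\ge v_i(Y)>2u_i$, which contradicts the second part of Lemma~\ref{lem:split}.

Inequality \eqref{eq:ratio} rests only on Lemma~\ref{lem:confine}, so it still holds.
Combining it with Lemma~\ref{lem:share} for $\alpha=\frac14$ bounds the incentive ratio by $(4n-3)2^{n-1}$.
\end{proof}

\section{Fractional Pareto Optimality}

In a \emph{fractional allocation}, goods may be split among agents, and additive valuations extend linearly to fractions of goods.
An allocation is \emph{fPO} if no fractional allocation dominates it.
We show that Theorem~\ref{thm:main} fails for this stronger notion of efficiency.

\begin{theorem}\label{thm:fpo}
For all $n\ge2$ and $\alpha\in(0,1]$, every $\alpha$-EF1 and fPO mechanism for additive valuations has an infinite incentive ratio.
\end{theorem}

\begin{proof}
Let $G=\{g_1,g_2,g_3\}$, and let $w_L$ be the additive valuation with values $(L,1,1)$, where $L\ge1$.
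Agents $3,\ldots,n$ report the zero valuation throughout, so efficiency forces all goods to go to agents $1$ and $2$.
When these two agents both report $w_L$, one of them does not receive $g_1$.
Without loss of generality this is agent $2$, and his utility is at most $2$.

Let agent $2$ report $w_{2L}$ instead, and suppose that agent $1$ still receives $g_1$.
By $\alpha$-EF1, agent $2$ receives at least one good $g\in\{g_2,g_3\}$.
Exchange $g$ for a $1/L$ fraction of $g_1$.
Agent $1$ is indifferent, and the reported utility of agent $2$ increases by $2-1>0$, which contradicts fPO.
Hence the misreport gives $g_1$ to agent $2$, and the incentive ratio is at least $L/2$.
As $L$ is arbitrary, the ratio is infinite.
\end{proof}

\section{Chores}

In this section, $G$ is a set of chores, all of which must be allocated, and each agent $i$ has a nonnegative additive cost function $c_i$.
PO is defined with lower costs being better.
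A mechanism has incentive ratio at most $\beta$ if $c_i(\calM_i(\bdc))\le\beta\cdot c_i(\calM_i(c_i',\bdc_{-i}))$ always holds.

An allocation $A$ is \emph{$\alpha$-EF$k$} if, for all $i\ne j$, there is $X\subseteq A_i$ with $|X|\le k$ and $\alpha\,c_i(A_i\setminus X)\le c_i(A_j)$.
The \emph{maximin share} of agent $i$ is $\mu_i=\min_B\max_j c_i(B_j)$, where $B$ ranges over all allocations.
An allocation $A$ is \emph{$\rho$-MMS} if $c_i(A_i)\le\rho\mu_i$ for all $i$.
Every allocation is $n$-MMS, so any $\rho<n$ is a very weak requirement.

\begin{theorem}\label{thm:chores}
Fix $n\ge2$, $\alpha\in(0,1]$, $k\ge1$ and $\rho<n$.
Every PO mechanism for additive chores that is $\alpha$-EF$k$ or $\rho$-MMS has an infinite incentive ratio.
\end{theorem}

The proof hides one chore that everybody dislikes among many others, so that no agent can tell from the reports of the rest which chore it is.
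Each agent then almost always avoids this chore, although somebody has to take it.

\begin{proof}
Suppose that $\calM$ is such a mechanism with a finite incentive ratio.
We use fairness only through the following property, for some integer $K\ge2$ and some $\eta>0$.
\begin{quote}
$(\star)$ An agent who reports cost $1$ for each of $K$ chores, and total cost at most $\eta$ for the remaining chores, does not receive all of these $K$ chores.
\end{quote}
For $\alpha$-EF$k$, take $K=k+1$ and $\eta=\alpha/2$.
An agent who receives all $K$ chores still has cost at least $1$ after any $k$ chores are removed, while every other bundle costs him less than $\alpha$.
For $\rho$-MMS, take $K=n$ and $\eta$ with $\rho(1+\eta)<n$.
The maximin share of the agent is at most $1+\eta$, so he cannot receive cost $n$.

Let $d=n(K-1)$ and $m=nd+1$.
A \emph{configuration} is a partition of $G$ into one special chore $g$ and sets $D_1,\ldots,D_n$ of size $d$.
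It defines the profile in which each agent $j$ has cost $0$ for the chores in $D_j$ and cost $1$ for all other chores.

Fix an agent $i$ and the sets $(D_j)_{j\ne i}$, and hence the reports of the other agents.
Let $I=G\setminus\bigcup_{j\ne i}D_j$, so that $|I|=d+1$.
Each $g\in I$ completes a configuration, with $D_i=I-g$.
Call $g$ \emph{unavoidable} if agent $i$ receives $g$ at the profile of this configuration.

We claim that at most $K-1$ chores in $I$ are unavoidable.
Otherwise, let $E\subseteq I$ be a set of $K$ unavoidable chores.
Let agent $i$ report cost $1$ for each chore in $E$, cost $0$ for each chore in $I\setminus E$, and cost $\eta/m$ for each chore outside $I$.
Every chore outside $I$ has positive cost for him and zero cost for some other agent, so PO gives him none of them.
By $(\star)$, he also does not receive some $g\in E$.
His bundle is therefore contained in $I-g$.
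In the configuration whose special chore is $g$, this misreport thus gives him true cost $0$, whereas truthful reporting gives him $g$ and cost at least $1$.
This contradicts the finiteness of the incentive ratio and proves the claim.

Now draw a configuration uniformly at random.
Conditioned on $(D_j)_{j\ne i}$, the special chore is uniform in $I$.
By the claim, agent $i$ receives it with probability at most $(K-1)/(d+1)<1/n$.
Summing over the agents, with positive probability nobody receives the special chore, which is a contradiction.
\end{proof}

\section{Discussion and Future Directions}

We have shown that EF1 and PO are compatible with a finite incentive ratio for goods, and that this fails for fPO and for chores.
The main question left open is the optimal dependence on $n$.
For unrestricted mechanisms, we know of no lower bound beyond the constant $1.5$ of \cite{TY23}, so a constant ratio is not ruled out.
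By Theorem~\ref{thm:serial}, any subexponential bound requires a mechanism in which later agents can affect which goods an earlier agent can obtain.
For serial mechanisms, the base of the exponential lies between $3/2$ and $2$.

Our result is also not algorithmic.
The shortlists can be computed in polynomial time by bipartite matching, but the last line of Mechanism~\ref{alg:main} maximizes Nash welfare, and we have no efficient implementation of it.
Finally, it would be interesting to know how much randomization helps when EF1 and PO are required of every realized allocation.

\begin{thebibliography}{LMMS04}

\bibitem[ABCM17]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{EC}, 2017.

\bibitem[BEF21]{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair and truthful mechanisms for dichotomous valuations.
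In \emph{AAAI}, 2021.

\bibitem[BKV18]{BKV18}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations.
In \emph{EC}, 2018.

\bibitem[BT25]{BT25}
X.~Bu and B.~Tao.
Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness.
In \emph{FOCS}, 2025.

\bibitem[BTWY25]{BTWY25}
X.~Bei, B.~Tao, J.~Wu, and M.~Yang.
The incentive guarantees behind Nash welfare in divisible resources allocation.
\emph{Artificial Intelligence}, 2025.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 2011.

\bibitem[CDT+22]{CDT+22}
N.~Chen, X.~Deng, B.~Tang, H.~Zhang, and J.~Zhang.
Incentive ratio: A game theoretical analysis of market equilibria.
\emph{Information and Computation}, 2022.

\bibitem[CKM+19]{CKM+19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
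The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 2019.

\bibitem[CN26]{CN26}
H.~Chandramouleeswaran and P.~Nimbhorkar.
Approximate envy-freeness and Pareto optimality beyond additivity.
arXiv:2607.18220, 2026.

\bibitem[HPPS20]{HPPS20}
D.~Halpern, A.~D. Procaccia, A.~Psomas, and N.~Shah.
Fair division with binary valuations: One rule to rule them all.
In \emph{WINE}, 2020.

\bibitem[HTYZ25]{HTYZ25}
H.~Huang, B.~Tao, M.~Yang, and S.~Zhou.
Incentive analysis of collusion in fair division.
arXiv:2510.01689, 2025.

\bibitem[LMMS04]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

\bibitem[LTW+25]{LTW+25}
B.~Li, B.~Tao, F.~Wang, X.~Wu, M.~Yang, and S.~Zhou.
When is truthfully allocating chores no harder than goods?
In \emph{SAGT}, 2025.

\bibitem[Mah25]{Mah25}
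R.~Mahara.
Existence of fair and efficient allocation of indivisible chores.
arXiv preprint, 2025.

\bibitem[MS26]{MS26}
S.~Mackenzie and M.~Suzuki.
When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations.
arXiv:2607.17811, 2026.

\bibitem[PV22]{PV22}
A.~Psomas and P.~Verma.
Fair and efficient allocations without obvious manipulations.
In \emph{NeurIPS}, 2022.

\bibitem[SC24]{SC24}
A.~Sun and B.~Chen.
Randomized strategyproof mechanisms with best of both worlds fairness and efficiency.
arXiv:2408.01027, 2024.

\bibitem[Sve94]{Sve94}
L.-G. Svensson.
Queue allocation of indivisible goods.
\emph{Social Choice and Welfare}, 1994.

\bibitem[TY23]{TY23}
B.~Tao and M.~Yang.
Fair and almost truthful mechanisms for additive valuations and beyond.
arXiv:2306.15920, 2023.

\bibitem[WLG21]{WLG21}
X.~Wu, B.~Li, and J.~Gan.
Budget-feasible maximum Nash social welfare is almost envy-free.
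In \emph{IJCAI}, 2021.

\bibitem[XL20]{XL20}
M.~Xiao and J.~Ling.
Algorithms for manipulating sequential allocation.
In \emph{AAAI}, 2020.

\bibitem[YS23]{YS23}
S.~M. Yuen and W.~Suksompong.
Extending the characterization of maximum Nash welfare.
\emph{Economics Letters}, 2023.

\end{thebibliography}

\end{document}
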